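\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal F}

\title{Spectral density of quantum spin systems in a random field:\\ Superpolynomially narrow energy windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of a short-range Hamiltonian on $n$ quantum spins have an asymptotically Gaussian distribution, but little is known about them inside windows whose width tends to zero. For arbitrary finite-range interactions in any dimension, we show that an arbitrarily weak random field with power-law tails makes the Gaussian law valid in windows of stretched exponential width. Every such window away from the spectral edges also carries the full entropy. For a strongly disordered chain with bounded fields, we reach windows of width $n^{-A}$ for any given $A$.
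\end{abstract}

\section{Introduction}

Let $\Lambda=\{1,\dots,L\}^d$ and $n=L^d$. Place a spin $1/2$ at each site $x\in\Lambda$, with Pauli matrices $X_x,Y_x,Z_x$, and let $\xi_x$ be independent copies of a real random variable $\xi$. We study the $2^n\times2^n$ random matrices
\begin{equation}\label{model}
H=V+\sum_{x\in\Lambda}\xi_xZ_x,\qquad V=\sum_AV_A .
\end{equation}
Here $A$ runs over the connected subsets of $\Lambda$ with at most $R$ sites. Each $V_A$ is nonrandom, Hermitian, supported in $A$, and satisfies $\|V_A\|\le J$. The numbers $d,R,J$ are fixed. Otherwise the interaction is arbitrary and may depend on $n$. By shifting the spectrum, we may assume that each $V_A$ has trace zero.

Write $\lambda_1\le\dots\le\lambda_{2^n}$ for the eigenvalues of $H$, and set
\[
N(I)=\#\{i:\lambda_i\in I\},\qquad \tr=2^{-n}\Tr,\qquad \sigma^2=\tr H^2 .
\]
The counts $N(I)$ are basic objects of statistical mechanics. The logarithm of $N((E,E+\eta])$ is the Boltzmann entropy of an energy shell, and the microcanonical ensemble is the uniform mixture of the eigenstates in that shell. It is customary to assume that the choice of $\eta$ does not matter as long as it is well above the level spacing, which is exponentially small in $n$.

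On the scale $\sigma\asymp\sqrt n$ the spectrum is well understood. The distribution of $\lambda_i/\sigma$ tends to the standard normal law; see Hartmann, Mahler and Hess~\cite{HMH} and Keating, Linden and Wells~\cite{KLW1,KLW2}. For bounded local terms, Brand\~ao and Cramer~\cite{BC} and Cramer et al.~\cite{CBGAS} proved Berry--Esseen bounds of order $n^{-1/2}$, up to logarithms. These control $N(I)$ for windows of polylogarithmic width. Brand\~ao and Cramer deduced the equivalence of ensembles for such shells and asked how small the width can be taken. Tasaki~\cite{Tas} treated narrower shells, and Kuwahara and Saito~\cite{KS} reached exponentially narrow ones. In both works, however, the position of the narrow shell is selected so as to maximize its weight. This gives no information on a prescribed shell, which might even be empty.

The obstacle is the behavior of $\tr e^{itH}$ at long times. Windows of width $\eta$ correspond to times $1/\eta$. Locality controls this trace only while distant parts of the system evolve independently, and that ends at times of order $L$. Nor can locality be enough by itself, since the spectrum of $\sum_xZ_x$ consists of integers.

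In this paper we use the randomness of the field to control $\tr e^{itH}$ up to superpolynomially long times. As a result, we obtain the spectral density of a single realization of $H$ in all windows at once, at widths smaller than every power of $n$. We know of no earlier result of this kind for general noncommuting interactions. The main theorems require a field with heavier than exponential tails, but no smallness of the interaction and no localization of the system.

\section{Methodology and main results}

We measure the density of eigenvalues on the scale $b>0$ by
\begin{equation}\label{est}
f_{n,b}(x)=\frac1{2^nb}\sum_{i=1}^{2^n}K\Big(\frac{x-\lambda_i}{b}\Big).
\end{equation}
The kernel $K$ is right-continuous and of bounded variation, with
\begin{equation}\label{ker}
K(\pm\infty)=0,\qquad \int K(u)\,du=1,\qquad \int|u|\,|dK(u)|<\infty .
\end{equation}
The Gaussian and Poisson kernels are allowed, and so is the indicator of $[-1,0)$, for which $2^nbf_{n,b}(x)=N((x,x+b])$.

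Let $\varphi_s$ denote the $N(0,s^2)$ density. We say that \emph{the local law holds down to the scale $\eta_n$} if, for every such $K$ and every sequence $b_n=o(\sqrt n)$,
\begin{equation}\label{ll}
\sup_{\eta_n\le b\le b_n}\ \sup_{x\in\mathbb R}\ \sigma\,|f_{n,b}(x)-\varphi_\sigma(x)|\longrightarrow0\qquad\text{in probability}.
\end{equation}

Our conditions on the field are that $\xi$ has a density $q$, that
\begin{equation}\label{mom}
E|\xi|^p<\infty\quad\text{for some }p>\max(2,d),
\end{equation}
and that there is a sequence $h=h_n$ with
\begin{equation}\label{tail}
h/\log n\to\infty,\qquad q\ge1/n\ \text{ on }[h,2h]\ \text{ for all large }n.
\end{equation}

\begin{theorem}\label{t1}
Assume \eqref{mom} and \eqref{tail}. There is a constant $c>0$, depending only on $d,R,J$ and the law of $\xi$, such that the local law holds down to the scale $e^{-ch}$.
\end{theorem}

The main example is a field with power-law tails: for some $\alpha>\max(2,d)$, some $c_0,C_0>0$ and all large $x$,
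\begin{equation}\label{power}
q(x)\ge c_0x^{-1-\alpha},\qquad P(|\xi|>x)\le C_0x^{-\alpha}.
\end{equation}
Then \eqref{mom} and \eqref{tail} hold with $h$ a small multiple of $n^{1/(1+\alpha)}$. Any nonzero multiple of a Student variable with more than $\max(2,d)$ degrees of freedom qualifies, however small the multiple is. Theorem~\ref{t1} also covers some fields with all moments finite. For $q(x)\propto\exp(-|x|^a)$ with $0<a<1$, it gives the scale $\exp(-c(\log n)^{1/a})$.

\begin{corollary}\label{c1}
Assume \eqref{power}, and let $b_n=o(\sqrt n)$. For each fixed $u>0$,
\[
\frac{N((E,E+\eta])}{2^n\eta\,\varphi_\sigma(E)}\longrightarrow1\qquad\text{in probability},
\]
uniformly over $|E|\le u\sqrt n$ and $\exp(-cn^{1/(1+\alpha)})\le\eta\le b_n$.
\end{corollary}

Theorem~\ref{t1} is informative for energies of order $\sqrt n$, which correspond to infinite temperature. The next result applies throughout the spectrum, whose width is of order $n$.

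\begin{theorem}\label{t2}
Assume \eqref{power}, and let $h$ be a sufficiently small multiple of $n^{1/(1+\alpha)}$. There is $c>0$ such that, with probability tending to one, the inequality
\begin{equation}\label{shell}
N((E,E+\eta])\ge\frac{\eta}{n^2}\min\Big\{N\big((-\infty,E-2h^2]\big),\ N\big([E+2h^2,\infty)\big)\Big\}
\end{equation}
holds simultaneously for all $E\in\mathbb R$ and all $e^{-ch}\le\eta\le1$.
\end{theorem}

Note that $h^2=o(n)$. Since the right-hand side of \eqref{shell} is positive away from the edges, we have the following.

\begin{corollary}\label{c2}
Under the assumptions of Theorem~\ref{t2}, with probability tending to one, the spectrum has no gap longer than $e^{-ch}$ inside $[\lambda_1+2h^2,\lambda_{2^n}-2h^2]$.
\end{corollary}

Both theorems rest on a long-time bound, which we state separately. A \emph{state} is a nonnegative matrix $\rho$ with $\Tr\rho=1$. It is \emph{maximally mixed on $S\subset\Lambda$} if $\rho=2^{-|S|}1_S\otimes\rho'$.

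\begin{theorem}\label{t3}
Assume \eqref{mom} and \eqref{tail}, and put $k=\lfloor h/4\rfloor$. On an enlarged probability space there are a $\sigma$-field $\cF$, an event $\Omega_n\in\cF$ with $P(\Omega_n)\to1$, and an $\cF$-measurable set $S$ of $k$ sites, such that the following statements hold on $\Omega_n$.
\begin{enumerate}
\item[(i)] The fields outside $S$ are $\cF$-measurable. Given $\cF$, the fields in $S$ are independent and uniform on $[h,2h]$.
\item[(ii)] For every $\cF$-measurable state $\rho$ that is maximally mixed on $S$, and every $t>0$,
\begin{equation}\label{sff}
E\big(|\Tr\rho\,e^{itH}|^2\,\big|\,\cF\big)^{1/2}\le C\exp\{-ch\min(1,h^2t^2)\}+Cte^{-ch}.
\end{equation}
\end{enumerate}
The constants $C,c>0$ depend only on $d,R,J$ and the law of $\xi$.
\end{theorem}

For $\rho=2^{-n}1$, this bounds the spectral form factor $|\tr e^{itH}|^2$. The method also applies to bounded fields when the disorder is strong. Let $d=1$ and consider
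\begin{equation}\label{chain}
H=\sum_x\xi_xZ_x+\sum_x\kappa_xZ_xZ_{x+1}+\sum_{|I|\le R}(g/2)^{|I|}W_I .
\end{equation}
Here $\xi$ is uniform on $[0,1]$, $|\kappa_x|<C_\kappa$, and $W_I$ is a traceless Hermitian matrix of norm at most one supported in the interval $I$. This class contains the random-field Ising chain in a weak transverse field.

\begin{theorem}\label{t4}
For every $A>0$ there is $g_A>0$, depending only on $A,R$ and $C_\kappa$, such that for $0<g<g_A$ the local law for \eqref{chain} holds down to the scale $n^{-A}$.
\end{theorem}

\begin{remark}
We do not reach windows of width $e^{-cn}$, and we do not treat weak Gaussian or weak bounded fields. In particular, the Gaussian ensemble of~\cite{KLW1} is not covered. We expect the local law to hold in these cases too, but they remain open.
\end{remark}

\section{Applications}

The first application is to the question of Brand\~ao and Cramer on the width of the microcanonical shell. Assume \eqref{power}. Suppose that the usual thermodynamic limit exists near an energy density $e_0$; that is,
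\[
n^{-1}\log N((-\infty,ne])\to s(e)\qquad\text{in probability}
\]
for $e$ near $e_0$, with $s$ continuous at $e_0$ and $s(e_0)<\log2$. This hypothesis concerns only windows of extensive width.

Take \emph{any} energies $E_n$ with $E_n/n\to e_0$ and any widths $\eta_n\in[e^{-ch},1]$. For small $\varepsilon>0$, the minimum in \eqref{shell} is at least $N((-\infty,n(e_0-\varepsilon)])$ with probability tending to one. The left-hand side is at most $N((-\infty,n(e_0+\varepsilon)])$. Since $\log(n^2/\eta_n)=o(n)$, we obtain
\begin{equation}\label{ent}
n^{-1}\log N((E_n,E_n+\eta_n])\to s(e_0)\qquad\text{in probability}.
\end{equation}
Thus the Boltzmann entropy does not depend on the width of the shell down to $\exp(-cn^{1/(1+\alpha)})$, and no adjustment of $E_n$ is needed.

Now let $\beta\ge0$ be an inverse temperature corresponding to $e_0$, in the sense that $n^{-1}\log\Tr e^{-\beta H}\to s(e_0)-\beta e_0$ in probability. Let $\rho_\beta$ be the Gibbs state and $\rho_{\rm mc}$ the microcanonical state of the shell. Comparing eigenvalues and using \eqref{ent} gives the operator inequality
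\[
\rho_{\rm mc}\le\frac{e^{\beta(E_n+1)}\Tr e^{-\beta H}}{N((E_n,E_n+\eta_n])}\,\rho_\beta=e^{o_P(n)}\rho_\beta .
\]
So the relative entropy of the two ensembles is $o_P(n)$. Moreover, any measurement outcome of probability at most $e^{-\delta n}$ in the Gibbs state is exponentially unlikely in the shell. No assumption of high temperature is involved.

The second application is to degeneracies. Under the assumptions of Theorem~\ref{t1}, with probability tending to one, every interval $I$ with $e^{-ch}\le|I|\le1$ satisfies
\[
N(I)\le C\,2^n|I|/\sqrt n .
\]
This is a many-body Wegner estimate that holds for a single realization and for all intervals at once. In particular, no eigenvalue has multiplicity larger than $C2^ne^{-ch}$.

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

From now on, $C$ and $c$ denote positive constants that may change from line to line, and $n$ is large. Distances are graph distances. We write
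\[
\|B\|_2=(\tr B^*B)^{1/2},\qquad \psi(t)=\tr e^{itH},
\]
and $\tr_y$ for the normalized partial trace over the spin at $y$. An event holds \emph{w.h.p.} if its probability tends to one. In this section we assume Theorem~\ref{t3}.

\subsection{Proof of Theorem \ref{t1}}

We need three lemmas. They do not use \eqref{tail}, and they will serve again for Theorem~\ref{t4}.

\begin{lemma}\label{l1}
Let $\nu$ be a probability measure with characteristic function $\hat\nu$, let $G$ be the $N(m,s^2)$ law, and put
$\Delta=s\int_{-T}^T|\hat\nu(t)-e^{imt-s^2t^2/2}|\,dt$.
For every bounded interval $I$,
\[
|\nu(I)-G(I)|\le\frac Cs\Big(|I|\Delta+\frac{1+\Delta}T\Big).
\]
\end{lemma}

\begin{proof}
The Beurling--Selberg construction~\cite{Vaa} gives continuous functions $F_-\le1_I\le F_+$ such that $\int|F_\pm-1_I|=2\pi/T$ and the Fourier transforms of $F_\pm$ vanish outside $[-T,T]$. Fourier inversion yields
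\[
\Big|\int F_\pm\,d(\nu-G)\Big|\le\frac{(|I|+2\pi/T)\Delta}{2\pi s}.
\]
Also $|\int F_\pm\,dG-G(I)|\le C/(sT)$, because the density of $G$ is at most $1/s$. The lemma follows.
\end{proof}

\begin{lemma}\label{l2}
Suppose that $\xi$ has a density and a finite variance. Then $cn\le\sigma^2\le Cn$ w.h.p. There is $t_0\in(0,1]$, depending only on $d,R,J$ and the law of $\xi$, such that
\begin{equation}\label{short}
\sigma\int_{-t_0}^{t_0}|\psi(t)-e^{-\sigma^2t^2/2}|\,dt\longrightarrow0\qquad\text{in probability}.
\end{equation}
\end{lemma}

\begin{proof}
Traceless operators with disjoint supports are orthogonal, so $\|V\|_2^2\le Cn$. The numbers $v_x=\tr(VZ_x)$ are bounded, and $\sigma^2\ge\sum_x(\xi_x+v_x)^2$. The bounds on $\sigma^2$ now follow from the law of large numbers.

We next prove the central limit theorem by the usual block argument~\cite{HMH,KLW2}. Cut $\Lambda$ by a grid of fixed large mesh $m$. Let $H^\circ$ be $H$ without the terms that meet more than one box, and put $\sigma^\circ=\|H^\circ\|_2$. Then $\|H-H^\circ\|_2^2\le Cn/m$, so that w.h.p.
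\[
\|H/\sigma-H^\circ/\sigma^\circ\|_2\le Cm^{-1/2}.
\]
Under $\tr$, the box Hamiltonians are independent centered variables. Their norms are at most $Cm^d(1+\max_x|\xi_x|)=o_P(\sqrt n)$, so Lindeberg's theorem applies to $H^\circ/\sigma^\circ$. For Hermitian $B,B'$ we have $|\tr e^{iB}-\tr e^{iB'}|\le\|B-B'\|_2$. Letting first $n$ and then $m$ tend to infinity, we get
\[
\sup_{|u|\le u_0}|\psi(u/\sigma)-e^{-u^2/2}|\to0\qquad\text{in probability, for each }u_0.
\]
It therefore suffices to prove that w.h.p.
\begin{equation}\label{dom}
|\psi(t)|\le e^{-cnt^2}+Cn^{-2}\qquad\text{for all }|t|\le t_0 .
\end{equation}

Call $x$ \emph{regular} if $|\xi_x+v_x|\ge c_1$ and $|\xi_y|\le M_1$ for all $y$ within distance $R$ of $x$. For small $c_1$ and large $M_1$, each site is regular with probability at least $1/2$. These events have a finite range of dependence, so w.h.p. there are at least $n/4$ regular sites. On this event, for every integer $\ell\ge2$, we can choose a set $\Gamma$ of at least $cn/\ell^d$ regular sites at mutual distances larger than $2\ell R$.

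Let $X_x(t)=e^{itH}X_xe^{-itH}$. Define $\tilde X_x(t)$ in the same way, keeping only the terms of $H$ supported within distance $\ell R$ of $x$. For small $|t|$,
\begin{equation}\label{lr}
\|X_x(t)-\tilde X_x(t)\|\le2(C|t|)^\ell,
\end{equation}
with $C$ independent of the fields. This is the short-time Lieb--Robinson bound~\cite{LR}. To see it, pass to the interaction picture with respect to the fields, which preserves the supports and norms of the $V_A$. Expand both evolutions in nested commutators. The terms of order $j$ have total norm at most $(C|t|)^j$, and the two expansions agree up to order $\ell$.

Let $x$ be regular, and let $\tilde H$ be the truncated Hamiltonian. Then
\[
\|[\tilde H,X_x]\|_2\ge|\tr Y_x[\tilde H,X_x]|=2|\xi_x+v_x|\ge2c_1,\qquad \|[\tilde H,[\tilde H,X_x]]\|\le C .
\]
By Taylor's formula, if $t_0$ is small enough and $|t|\le t_0$, then
\begin{equation}\label{decay}
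\tr\tilde X_x(t)X_x=1-\tfrac12\|\tilde X_x(t)-X_x\|_2^2\le1-c_1^2t^2/2 .
\end{equation}

For $D\subset\Gamma$ put $X_D=\prod_{x\in D}X_x$, and let $\bar U$ be the average of $X_De^{itH}X_D$ over all such $D$. Then $\tr\bar U=\psi(t)$, and hence
\begin{align*}
|\psi(t)|^2\le\|\bar U\|_2^2&=2^{-|\Gamma|}\sum_{D\subset\Gamma}\tr\big(e^{itH}X_De^{-itH}X_D\big)\\
&\le\prod_{x\in\Gamma}\frac{1+\tr\tilde X_x(t)X_x}2+2n(C|t|)^\ell
\le e^{-cnt^2/\ell^d}+2n(C|t|)^\ell .
\end{align*}
Here we used \eqref{lr}, the disjointness of the supports of the unitaries $\tilde X_x(t)$, and \eqref{decay}. Decrease $t_0$ so that $Ct_0\le1/e$. Taking $\ell=20$ for $|t|\le n^{-1/4}$, and $\ell=\lceil5\log n\rceil$ otherwise, gives \eqref{dom}.
\end{proof}

\begin{lemma}\label{l3}
In the setting of Lemma~\ref{l2}, suppose that $T=T_n\to\infty$ and
\[
\sqrt n\int_{t_0}^T|\psi(t)|\,dt\to0\qquad\text{in probability}.
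\]
Then the local law holds down to the scale $T^{-1/2}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l1} to $\nu=2^{-n}N$, with $m=0$ and $s=\sigma$. By Lemma~\ref{l2} and the hypothesis, $\Delta\to0$ in probability. Let $F$ be the difference between the distribution functions of $\nu$ and $G$. We integrate by parts, as Jing, Pan, Shao and Zhou~\cite{JPSZ} do for sample covariance matrices. Since $\int dK=0$, only increments of $F$ appear:
\[
f_{n,b}(x)-\int K(u)\varphi_\sigma(x-bu)\,du=\frac1b\int\big(F(x-bu)-F(x)\big)\,dK(u).
\]
By Lemma~\ref{l1} and \eqref{ker}, the right-hand side is at most $C\sigma^{-1}\{\Delta+(1+\Delta)/(bT)\}$ in absolute value. This is $o_P(1/\sigma)$, uniformly in $x$ and $b\ge T^{-1/2}$. Finally, for $b\le b_n$,
\[
\sigma\Big|\int K(u)\varphi_\sigma(x-bu)\,du-\varphi_\sigma(x)\Big|\le\int|K(u)|\min\Big(1,\frac{b_n|u|}\sigma\Big)du .
\]
The last integral tends to zero in probability, because \eqref{ker} implies that $K$ is integrable.
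\end{proof}

To prove Theorem~\ref{t1}, take $\rho=2^{-n}1$ in Theorem~\ref{t3}. With the constant $c$ of \eqref{sff}, put
\begin{equation}\label{T}
T=e^{ch/4}.
\end{equation}
Since $ht_0\ge1$ for large $n$,
\[
E\Big(1_{\Omega_n}\int_{t_0}^T|\psi(t)|\,dt\Big)\le CT^2e^{-ch}=Ce^{-ch/2}=o(n^{-1/2}),
\]
where the last step uses $h/\log n\to\infty$. Lemma~\ref{l3} completes the proof. Corollary~\ref{c1} is the case $K=1_{[-1,0)}$. \qed

\subsection{Proof of Theorem \ref{t2}}

We first bound the number of eigenvalues in wide windows from below.

\begin{lemma}\label{l4}
Let $H'$ be a Hamiltonian of the form \eqref{model} on a subset of $\Lambda$, with counting function $N'$ and with all fields bounded by $M$. Suppose that $w\ge n^\delta(1+M)$ for a fixed $\delta>0$. Then, for large $n$ and all $E$,
\[
N'((E-w,E+w])\ge\frac1{2n}\min\{N'((-\infty,E]),\,N'((E,\infty))\}.
\]
\end{lemma}

\begin{proof}
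In this proof $\tr$ is the normalized trace on the space of $H'$. Let $P$ be the one of the projections $1(H'\le E)$ and $1(H'>E)$ that has $a:=\tr P\le1/2$. Expansion in products of Pauli matrices gives the Poincar\'e inequality
\[
\frac a2\le\|P-a\|_2^2\le\sum_y\|P-\tr_yP\|_2^2=\frac14\sum_y\ \sum_{B\in\{X_y,Y_y,Z_y\}}\|(1-P)BP\|_2^2 .
\]
Write $1-P=Q+Q'$, where $Q$ is the part of $1-P$ with energies in $(E-w,E+w]$. Then $\|QBP\|_2^2\le\tr Q$.

The energies in $Q'$ and $P$ differ by at least $w$. Let $B_j$ be the $j$-fold commutator of $H'$ with $B$. Comparing matrix elements in an eigenbasis, we find
\[
\|Q'BP\|_2^2\le w^{-2j}\|B_j\|^2a\le C_j\Big(\frac{1+M}w\Big)^{2j}a .
\]
For a fixed $j\ge1/\delta$, this is at most $Cn^{-2}a$. Hence $a/2\le(3n/4)(\tr Q+Cn^{-2}a)$, which gives $\tr Q\ge a/(2n)$.
\end{proof}

We now prove Theorem~\ref{t2}, working on $\Omega_n$. Let $H'$ be the $\cF$-measurable Hamiltonian on $\Lambda\setminus S$ obtained by deleting all terms that meet $S$. Then
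\begin{equation}\label{split}
H=H'+\sum_{x\in S}\xi_xZ_x+V_S,\qquad\|V_S\|\le Ck .
\end{equation}
Put $w=h\sqrt k$ and $s^2=\sum_{x\in S}\xi_x^2$, so that $w\le s\le2w$.

By \eqref{power}, w.h.p. all fields are bounded by $M=n^{1/\alpha}\log n$, and then $\|H'\|<n^2-1$. Since $\alpha>2$, we have $3/(2+2\alpha)>1/\alpha$. Thus $w\ge n^\delta(1+M)$ for some $\delta>0$, and Lemma~\ref{l4} applies.

For each integer $|j|\le n^2$ such that $P_j=1(j<H'\le j+1)$ is nonzero, define
\[
\rho_j=2^{-k}1_S\otimes\frac{P_j}{\Tr P_j},\qquad \nu_j(I)=\Tr\rho_j1(H\in I).
\]
Let $\Delta_j$ be the quantity in Lemma~\ref{l1} for $\nu_j$, with mean $j$, variance $s^2$, and $T$ as in \eqref{T}. We claim that
\begin{equation}\label{maxD}
\max_j\Delta_j\to0\qquad\text{in probability}.
\end{equation}

Put $t_1=(\log n)/w$. By \eqref{split},
\[
\Big|\hat\nu_j(t)-e^{ijt}\prod_{x\in S}\cos(t\xi_x)\Big|\le Ck|t| .
\]
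For $|t|\le t_1$, the product equals $e^{-s^2t^2/2}\{1+O(k^{-1}\log^4n)\}$. So these times contribute to every $\Delta_j$ at most
\[
Cskt_1^2+Ck^{-1}\log^4n\le Ch^{-1/2}\log^2n+Ck^{-1}\log^4n\to0 .
\]
For the remaining times, \eqref{sff} gives
\[
E\Big(\int_{t_1}^T|\hat\nu_j(t)|\,dt\,\Big|\,\cF\Big)\le Ce^{-c\log^2n}+Ce^{-ch/2}.
\]
This is smaller than every power of $1/n$, as is the corresponding Gaussian integral. Multiplying by $2w$, summing over $j$ and applying Markov's inequality proves \eqref{maxD}.

The rest of the argument is deterministic. Fix $E$, and let $N_*$ be the minimum in \eqref{shell}. We may assume that $N_*>0$. Since $\|H-H'\|\le2hk+Ck\le h^2$, Weyl's inequality gives
\[
N_*\le2^k\min\{N'((-\infty,E]),\,N'((E,\infty))\}.
\]
By Lemma~\ref{l4} and the pigeonhole principle, there is $j$ with
\[
|j-E|\le w+1,\qquad 2^k\Tr P_j\ge\frac{cN_*}{nw}.
\]
Let $I=(E,E+\eta]$ with $T^{-1/2}\le\eta\le1$. The $N(j,s^2)$ measure of $I$ is at least $c\eta/s$. By Lemma~\ref{l1} and \eqref{maxD}, the same is true of $\nu_j(I)$, with a smaller constant. On the other hand, $\nu_j(I)\le\|\rho_j\|N(I)$. Therefore
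\[
N(I)\ge\frac{c\eta}s\,2^k\Tr P_j\ge\frac{c\eta N_*}{nw^2}\ge\frac{\eta N_*}{n^2},
\]
because $w^2\le h^3=o(n)$. \qed

\section{Proof of Theorem \ref{t3}}

\subsection{Summary of argument}

Suppose that $Z_x$ commuted with $H$ for $k$ sites $x$. Then $\Tr\rho e^{itH}$ would be a trigonometric polynomial in the corresponding fields, and averaging over them would show that its mean square is of order $2^{-k}$. Averaging over fields goes back to Wegner~\cite{Weg}. It was used for the form factor of a kicked spin chain, at fixed time, by Bertini, Kos and Prosen~\cite{BKP}.

Lemma~\ref{l5} shows that this conclusion survives when $Z_x$ is merely close to a nearly conserved operator. The point is that the fields need to be varied only over intervals of length about $1/t$. The difference between the two operators can then be treated by a Dyson series that converges uniformly in $t$.

Lemma~\ref{l6} shows that a spin in a field of size $h$ has such an approximation, conserved up to times $e^{ch}$. This is a single-site version of prethermalization~\cite{ADHH}, and we prove it by truncating a perturbation series, as in Nenciu's adiabatic theory~\cite{Nen}. Finally, we use \eqref{tail} to find about $h$ suitable sites.

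\subsection{Averaging over nearly conserved spins}

\begin{lemma}\label{l5}
Let $H$ be any Hermitian matrix on the spins of $\Lambda$. Let $B_1,\dots,B_k$ be disjoint sets of sites, with $x_j\in B_j$. Suppose that $\tau_j$ is Hermitian and supported in $B_j$, and that
\[
\tau_j^2=1,\qquad\|\tau_j-Z_{x_j}\|\le\varepsilon,\qquad\|[H,\tau_j]\|\le\delta .
\]
Let $\theta_1,\dots,\theta_k$ be independent, each uniform on an interval of length $\Theta\le\pi$ that contains $0$. If $\rho$ is maximally mixed on $\{x_1,\dots,x_k\}$, then for all $t>0$,
\[
\Big(E_\theta\Big|\Tr\rho\exp\Big(itH+i\sum_j\theta_jZ_{x_j}\Big)\Big|^2\Big)^{1/2}\le\exp\Big(-\frac{k\Theta^2}{40}+5k\varepsilon\Big)+tk\delta .
\]
\end{lemma}

\begin{proof}
The maps $B\mapsto(B+\tau_jB\tau_j)/2$ are commuting contractions. Applying all of them to $H$ gives a Hermitian matrix $\bar H$ that commutes with every $\tau_j$ and satisfies $\|H-\bar H\|\le k\delta/2$. Replacing $H$ by $\bar H$ changes the trace by at most $tk\delta$.

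Put $R_j=Z_{x_j}-\tau_j$ and $A=t\bar H+\sum_j\theta_j\tau_j$. The Dyson series reads
\begin{equation}\label{dyson}
e^{i(A+\sum_j\theta_jR_j)}=\sum_{m\ge0}i^m\sum_{j_1,\dots,j_m}\theta_{j_1}\cdots\theta_{j_m}\int e^{iu_0A}R_{j_1}e^{iu_1A}\cdots R_{j_m}e^{iu_mA}\,du .
\end{equation}
The integral is over the simplex $u_i\ge0$, $\sum u_i=1$, with total measure $1/m!$.

Fix an integrand, and let $D$ be the set of indices that do not occur among $j_1,\dots,j_m$. Thus $|D|\ge k-m$. For $j\in D$, the operator $\tau_j$ commutes with every factor. Hence the integrand equals
\[
\exp\Big(i\sum_{j\in D}\theta_j\tau_j\Big)W,
\]
where $W$ does not depend on $(\theta_j)_{j\in D}$, commutes with $(\tau_j)_{j\in D}$, and has norm at most $\varepsilon^m$.

For $s\in\{\pm1\}^D$, let $\Pi_s=\prod_{j\in D}(1+s_j\tau_j)/2$ and $p_s=\Tr\rho\Pi_s$. The trace of the integrand against $\rho$ is
\begin{equation}\label{trig}
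\sum_sa_s\exp\Big(i\sum_{j\in D}s_j\theta_j\Big),\qquad a_s=\Tr\rho\Pi_sW\Pi_s,\qquad|a_s|\le\varepsilon^mp_s .
\end{equation}
Clearly $\sum_sp_s=1$. Since $\rho$ is maximally mixed on the sites $x_j$, we may replace each factor of $\Pi_s$ by its partial trace over $x_j$ when computing $p_s$. This partial trace has norm at most $(1+\varepsilon)/2$, because $\tr_{x_j}Z_{x_j}=0$. It follows that
\[
\sum_s|a_s|^2\le\varepsilon^{2m}\max_sp_s\le\varepsilon^{2m}\Big(\frac{1+\varepsilon}2\Big)^{|D|}.
\]

The Gram matrix of the two functions $e^{\pm i\theta_j}$ has norm $1+\Theta^{-1}\sin\Theta$. The Gram matrix of the exponentials in \eqref{trig} is the tensor product of these matrices. Put
\[
\gamma=(1+\varepsilon)\,\frac{1+\Theta^{-1}\sin\Theta}2\ \ge\frac12 .
\]
The $L^2$ norm of \eqref{trig} is then at most $\varepsilon^m\gamma^{|D|/2}\le(\sqrt2\,\varepsilon)^m\gamma^{k/2}$.

Since $|\theta_j|\le\pi$, Minkowski's inequality bounds the $L^2$ norm of the trace of \eqref{dyson} against $\rho$ by
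\[
\gamma^{k/2}\sum_{m\ge0}\frac{(\sqrt2\,\pi k\varepsilon)^m}{m!}=\gamma^{k/2}e^{\sqrt2\pi k\varepsilon}.
\]
Finally, $\Theta^{-1}\sin\Theta\le1-\Theta^2/\pi^2$ gives $\gamma\le\exp(\varepsilon-\Theta^2/20)$, and $\sqrt2\pi+1/2<5$.
\end{proof}

\subsection{A large field produces a nearly conserved spin}

Given a constant $M_0$ and an integer $r\ge1$, consider the following condition at a site $x$:
\begin{equation}\label{animal}
\sum_{y\in A\setminus\{x\}}|\xi_y|\le M_0|A|\quad\text{for all connected }A\subset\Lambda\text{ with }x\in A,\ |A|\le(r+1)R .
\end{equation}

\begin{lemma}\label{l6}
There are constants $C_1,C\ge1$, depending only on $d,R,J,M_0$, with the following property. If \eqref{animal} holds and $\xi_x\ge C_1(r+1)$, then there is a Hermitian $\tau$, supported within distance $rR$ of $x$, such that
\[
\tau^2=1,\qquad\|\tau-Z_x\|\le C/\xi_x,\qquad\|[H,\tau]\|\le C(r+1)e^{-r}.
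\]
\end{lemma}

\begin{proof}
Write $Z=Z_x$ and $H=\xi_xZ+G$. Here $G=\sum_aG_a$ is the sum of all the terms $V_A$ and $\xi_yZ_y$, $y\ne x$. For small parameters $\zeta=(\zeta_a)$, define
\[
\Phi(\zeta)=\frac1{\pi i}\oint_{|z-1|=1}\Big(z-Z-\sum_a\zeta_aG_a\Big)^{-1}dz-1 .
\]
This function is analytic near $0$. For real $\zeta$ it is the sign of $Z+\sum\zeta_aG_a$.

Let $\Phi_m$ be the homogeneous part of degree $m$ of its Taylor series, evaluated at $\zeta_a\equiv1$. Then $\Phi_m$ is Hermitian and $\Phi_0=Z$. For $m\ge1$,
\begin{equation}\label{Phim}
\Phi_m=\sum_{a_1,\dots,a_m}\frac1{\pi i}\oint(z-Z)^{-1}G_{a_1}(z-Z)^{-1}\cdots G_{a_m}(z-Z)^{-1}\,dz .
\end{equation}
On the contour $\|(z-Z)^{-1}\|\le1$, so each summand has norm at most $2\prod_i\|G_{a_i}\|$. Since $\Phi(\zeta)$ commutes with $Z+\sum\zeta_aG_a$, we also have
\begin{equation}\label{rec}
[Z,\Phi_{m+1}]+[G,\Phi_m]=0 .
\end{equation}

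Only linked families of terms contribute to \eqref{Phim}. Indeed, suppose that a family splits into two parts, and that the supports in the second part are disjoint from $x$ and from all supports in the first part. Set all other parameters to zero. The second part then gives a small operator on a separate tensor factor, and this does not change the sign. So $\Phi(\zeta)$ does not depend on the parameters of the second part, and every monomial containing one of them has coefficient zero.

We may therefore restrict \eqref{Phim} to sequences whose supports have a connected union $A\ni x$, with $|A|\le mR$. In particular, $\Phi_m$ is supported within distance $mR$ of $x$. There are at most $C^m$ such sets $A$. If $m\le r+1$, then by \eqref{animal} the terms supported in any one of them have total norm at most $Cm$. Thus, for some $C_2\ge1$,
\begin{equation}\label{gev}
\|\Phi_m\|\le(C_2m)^m,\qquad1\le m\le r+1 .
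\end{equation}

Take $C_1=6C_2$ and $\Sigma=\sum_{m=0}^r\xi_x^{-m}\Phi_m$. By \eqref{gev},
\[
\|\Sigma-Z\|\le\frac{C_2}{\xi_x}\sum_{m\ge1}me^{1-m}\le\frac{3C_2}{\xi_x}\le\frac14 .
\]
By \eqref{rec}, the commutator with $H$ telescopes to $[H,\Sigma]=-\xi_x^{-r}[Z,\Phi_{r+1}]$. Hence
\[
\|[H,\Sigma]\|\le2C_2(r+1)e^{-r}.
\]
Let $\tau$ be the sign of $\Sigma$. It is supported within distance $rR$ of $x$, and $\|\tau-Z\|\le2\|\Sigma-Z\|$. On the contour above, $\|(z-\Sigma)^{-1}\|\le4/3$. The contour formula for the sign therefore gives $\|[H,\tau]\|\le4\|[H,\Sigma]\|$.
\end{proof}

\subsection{Choice of the sites and conclusion}

We use the following theorem of Cox, Gandolfi, Griffin and Kesten~\cite{CGGK}. Give the sites of $\mathbb Z^d$ i.i.d.\ nonnegative weights with a finite moment of some order larger than $d$. Let $w_m$ be the largest total weight of a connected set of $m$ sites containing the origin. Then $\limsup_mw_m/m<\infty$ almost surely. (For $d=1$ this is the strong law of large numbers.)

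By \eqref{mom}, we can thus fix $M_0$ so that \eqref{animal} has probability at least $1/2$, for all $x$, $r$ and $n$. With $C_1$ from Lemma~\ref{l6}, put
\[
r=\lfloor h/C_1\rfloor-1,\qquad r'=(r+1)R .
\]
Conditions \eqref{mom} and \eqref{tail} imply $h^{p+1}\le nE|\xi|^p$. Since $p>d$,
\begin{equation}\label{sparse}
h^{d+1}=o(n).
\end{equation}

By \eqref{tail}, the law of $\xi$ is a mixture that gives weight $h/n$ to the uniform law on $[h,2h]$. So we may write
\[
\xi_x=\chi_xU_x+(1-\chi_x)\xi'_x ,
\]
where all the variables on the right are independent, $\chi_x$ is Bernoulli with mean $h/n$, and $U_x$ is uniform on $[h,2h]$. Call $x$ \emph{marked} if $\chi_x=1$. Call it \emph{admissible} if it is marked, satisfies \eqref{animal}, and has no other marked site within distance $2r'$. When the last condition holds, \eqref{animal} involves only the variables $\xi'_y$. Hence the set of admissible sites is a function of $(\chi,\xi')$.

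Condition \eqref{animal} at $x$ is independent of $\chi_x$. So the number of marked sites satisfying it has mean at least $h/2$. The events for two sites are independent when their distance exceeds $2r'$. By \eqref{sparse}, the variance of this number is at most
\[
h+Cnh^d(h/n)^2=O(h).
\]
Likewise, the expected number of marked sites with another marked site within distance $2r'$ is at most $Cnh^d(h/n)^2=o(h)$. Thus the event $\Omega_n$ that there are at least $k$ admissible sites holds w.h.p.

On $\Omega_n$, let $S$ consist of the first $k$ admissible sites in a fixed order. Off $\Omega_n$, let $S$ be any fixed set of $k$ sites. Let $\cF$ be generated by $\chi$, $\xi'$ and the variables $U_y1(y\notin S)$. Then (i) holds.

To prove (ii), condition on $\cF$ and fix $t>0$. Divide $[h,2h]$ into $\lceil th/\pi\rceil$ equal intervals. Their length is $\Theta/t$, where
\[
\min(th,\pi/2)\le\Theta\le\pi .
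\]
Condition further on the interval that contains each $\xi_x$, $x\in S$, and let $\xi_x^0$ be its left endpoint. Let $H^0$ be the Hamiltonian with these fields set equal to $\xi_x^0$. Then
\[
tH=tH^0+\sum_{x\in S}\theta_xZ_x ,
\]
where the $\theta_x$ are independent and uniform on $[0,\Theta]$.

Apply Lemma~\ref{l6} to $H^0$ at each $x\in S$. The resulting operators have disjoint supports, and they satisfy the hypotheses of Lemma~\ref{l5} with $\varepsilon=C/h$ and $\delta=Che^{-h/C_1}$. Since $k\varepsilon\le C$, that lemma gives the bound
\[
C\exp(-k\Theta^2/40)+Cth^2e^{-h/C_1}
\]
for every choice of intervals. Averaging the square over these choices proves \eqref{sff}. \qed

\section{Proof of Theorem \ref{t4}}

Here the nearly conserved spins come from rare localized segments of the chain. Such segments were used to bound heat conduction by De Roeck, Giacomin, Huveneers and Pro\'sniak~\cite{DGHP}. We need the following special case of their Theorem~1.

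\begin{quote}
There are $g_0,a,a'>0$, depending only on $C_\kappa$, with the following property. Let $g<g_0$, and consider \eqref{chain} on $m$ sites. With probability at least $\exp(-g^{a'}m)$, there is a unitary $U$ such that $U^*HU$ commutes with every $Z_x$ and, for every $x$,
\[
UZ_xU^*=\sum_{j\ge0}O_j,\qquad\|O_j\|\le g^{aj},
\]
with $O_j$ supported within distance $j$ of $x$.
\end{quote}

We may assume that $a\le1$ and that $g$ is small; in particular, $g^{a'}\le1/10$. The constants below, and the time $t_0$ of Lemma~\ref{l2}, do not depend on $g$.

Put $m=\lceil\log n\rceil$ and take $\lfloor n/m\rfloor$ disjoint blocks of $m$ consecutive sites. For a block $B$, let $H_B$ be the sum of the terms supported in $B$. The probability that all fields in the middle third of $B$ are below $1/2$ is at most $2^{-m/4}\le e^{-m/10}/2$. So there is a nonrandom site $x_B$ in the middle third such that, with probability at least $e^{-m/10}/(2m)\ge n^{-1/5}$, the quoted conclusion holds for $H_B$ and $\xi_{x_B}\ge1/2$. In this case we call $B$ \emph{good}. The blocks are independent, so the event $\Omega'_n$ that at least $k=\lfloor\sqrt n\rfloor$ of them are good holds w.h.p.

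Let $B$ be good, and put $x=x_B$ and $\tau=UZ_xU^*$. Then $\tau$ is Hermitian, $\tau^2=1$, $\tr\tau=0$ and $[H_B,\tau]=0$. The other terms of $H$ that meet $B$ have bounded total norm and lie at distance at least $m/4$ from $x$. Hence
\begin{equation}\label{cdelta}
\|[H,\tau]\|\le Cg^{am/4}\le Cn^{-(a/4)\log(1/g)}=:\delta .
\end{equation}

We next check that $\tau$ is close to $\pm Z_x$. We have $\|\tau-O_0\|\le Cg^a$ and
\[
\|[H_B,O_0]\|\le\sum_{j\ge1}\|[H_B,O_j]\|\le C\sum_{j\ge1}(j+1)g^{aj}\le Cg^a .
\]
On the other hand, $O_0$ acts only at $x$. Up to an error of norm at most $Cg$,
\[
[H_B,O_0]=[Z_x,O_0]\,(\xi_x+\kappa_{x-1}Z_{x-1}+\kappa_xZ_{x+1}).
\]
The two factors act on different spins, and the second has norm at least $1/2$. Thus $\|[Z_x,O_0]\|\le Cg^a$, so $\tau$ is within $Cg^a$ of a linear combination of $1$ and $Z_x$. Since $\tau$ is Hermitian, traceless and of norm one, after a possible change of sign we obtain
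\begin{equation}\label{ceps}
\|\tau-Z_x\|\le Cg^a=:\varepsilon .
\end{equation}

Fix $t\ge t_0$. Divide $[0,1]$ into $\lceil t/\pi\rceil$ equal intervals. Their length is $\Theta/t$ with $t_0\le\Theta\le\pi$. Condition on all fields other than the $\xi_{x_B}$, and on the interval containing each $\xi_{x_B}$. Call a block \emph{usable} if it has positive conditional probability of being good. Almost surely every good block is usable, so on $\Omega'_n$ there are at least $k$ usable blocks.

Whenever there are that many, select the first $k$, and condition also on the fields in the remaining blocks. In each selected block, choose a value of $\xi_{x_B}$ in its interval that makes the block good. Let $H^0$ be the Hamiltonian with these values. Then $tH-tH^0=\sum_B\theta_BZ_{x_B}$, where the $\theta_B$ are independent and uniform on intervals of length $\Theta$ containing $0$. By \eqref{cdelta} and \eqref{ceps}, Lemma~\ref{l5} applies to $H^0$. If $g$ is so small that $5\varepsilon\le t_0^2/80$, it gives
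\[
E\big(1_{\Omega'_n}|\psi(t)|^2\big)^{1/2}\le e^{-kt_0^2/80}+tk\delta,\qquad t\ge t_0 .
\]

Finally, take $T=n^{2A}$, and require also that $(a/4)\log(1/g)>4A+1$. Then
\[
\sqrt n\,E\Big(1_{\Omega'_n}\int_{t_0}^T|\psi(t)|\,dt\Big)\le\sqrt n\,Te^{-kt_0^2/80}+nT^2\delta\longrightarrow0 .
\]
By Lemma~\ref{l3}, the local law holds down to the scale $T^{-1/2}=n^{-A}$. \qed

\begin{thebibliography}{99}

\bibitem{ADHH} Abanin, D., De Roeck, W., Ho, W. W. and Huveneers, F. (2017). A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems. \emph{Comm. Math. Phys.} \textbf{354} 809--827.

\bibitem{BKP} Bertini, B., Kos, P. and Prosen, T. (2018). Exact spectral form factor in a minimal model of many-body quantum chaos. \emph{Phys. Rev. Lett.} \textbf{121} 264101.

\bibitem{BC} Brand\~ao, F. G. S. L. and Cramer, M. (2015). Equivalence of statistical mechanical ensembles for non-critical quantum systems. arXiv:1502.03263.

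\bibitem{CGGK} Cox, J. T., Gandolfi, A., Griffin, P. S. and Kesten, H. (1993). Greedy lattice animals I: Upper bounds. \emph{Ann. Appl. Probab.} \textbf{3} 1151--1169.

\bibitem{CBGAS} Cramer, M., Brand\~ao, F. G. S. L., Gu\c{t}\u{a}, M., Alhambra, \'A. M. and Scandi, M. (2026). A Berry--Esseen bound for quantum lattice systems. arXiv:2605.03829.

\bibitem{DGHP} De Roeck, W., Giacomin, L., Huveneers, F. and Pro\'sniak, O. (2024). Absence of normal heat conduction in strongly disordered interacting quantum chains. arXiv:2408.04338.

\bibitem{HMH} Hartmann, M., Mahler, G. and Hess, O. (2004). Gaussian quantum fluctuations in interacting many particle systems. \emph{Lett. Math. Phys.} \textbf{68} 103--112.

\bibitem{JPSZ} Jing, B.-Y., Pan, G., Shao, Q.-M. and Zhou, W. (2010). Nonparametric estimate of spectral density functions of sample covariance matrices: A first step. \emph{Ann. Statist.} \textbf{38} 3724--3750.

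\bibitem{KLW1} Keating, J. P., Linden, N. and Wells, H. J. (2014). Random matrices and quantum spin chains. arXiv:1403.1114.

\bibitem{KLW2} Keating, J. P., Linden, N. and Wells, H. J. (2015). Spectra and eigenstates of spin chain Hamiltonians. \emph{Comm. Math. Phys.} \textbf{338} 81--102.

\bibitem{KS} Kuwahara, T. and Saito, K. (2020). Gaussian concentration bound and ensemble equivalence in generic quantum many-body systems including long-range interactions. \emph{Ann. Physics} \textbf{421} 168278.

\bibitem{LR} Lieb, E. H. and Robinson, D. W. (1972). The finite group velocity of quantum spin systems. \emph{Comm. Math. Phys.} \textbf{28} 251--257.

\bibitem{Nen} Nenciu, G. (1993). Linear adiabatic theory. Exponential estimates. \emph{Comm. Math. Phys.} \textbf{152} 479--496.

\bibitem{Tas} Tasaki, H. (2018). On the local equivalence between the canonical and the microcanonical ensembles for quantum spin systems. \emph{J. Stat. Phys.} \textbf{172} 905--926.

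\bibitem{Vaa} Vaaler, J. D. (1985). Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc.} \textbf{12} 183--216.

\bibitem{Weg} Wegner, F. (1981). Bounds on the density of states in disordered systems. \emph{Z. Phys. B} \textbf{44} 9--15.

\end{thebibliography}
\end{document}
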